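\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Kerc}{\Ker_{\rm c}}
\newcommand{\Ranc}{\Ran_{\rm c}}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bS}{\mathbb S}\newcommand{\rr}{\mathbb R}\newcommand{\cc}{\mathbb C}
\newcommand{\rg}{\mathbf g}\newcommand{\fg}{\mathfrak g}\newcommand{\fn}{\mathfrak n}
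\newcommand{\ii}{\mathrm i}\newcommand{\e}{\mathrm e}\newcommand{\p}{\partial}
\newcommand{\WF}{\mathrm{WF}}\newcommand{\CCR}{\mathrm{CCR}}
\newcommand{\eucl}{\mathrm{eucl}}\newcommand{\fix}{\mathrm{fix}}
\newcommand{\ph}{\mathrm{ph}}\newcommand{\dS}{\mathrm{dS}}
\newcommand{\jn}{\langle\nu\rangle}

\title[Rigidity of the Euclidean vacuum on de Sitter space]{Rigidity of the Euclidean vacuum for linearized gravity and higher spins on de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'erard and Wrochna obtained an $O(4)$-invariant Hadamard state for linearized gravity on $dS^4$ by a finite rank modification of the Euclidean vacuum. We determine how much symmetry can be kept, for massless fields of every integer spin $s\geq 1$ on $dS^n$, $n\geq 4$, and for every subgroup $\Gamma$ of $O(1,n)$. On gauge invariant observables there is a pure Hadamard state invariant under $O(1,n)$, and it is the only $\Gamma$-invariant Hadamard state exactly when $\Gamma$ is not relatively compact. On the other hand, gauge-fixed Hadamard two-point functions which have the canonical commutator and are positive on all constrained Cauchy data can be chosen $\Gamma$-invariant exactly when $\Gamma$ is relatively compact. The second result follows from a rigidity theorem for tensor fields of arbitrary mass, which does not use positivity.
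\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Hadamard states for linearized gravity are now known to exist on spatially compact and on asymptotically flat backgrounds \cite{G,GMW}, but the general constructions give no control over symmetries. On de Sitter space one would like to use the Euclidean vacuum, obtained by continuing the Green's function of the sphere \cite{Al2}. Its existence and invariance have been debated for a long time, see e.g.\ \cite{HMM,MTW}.

G\'erard and Wrochna \cite{GW} made this continuation rigorous in dimension four by means of Calder\'on projectors. They found that the resulting forms are negative on a finite dimensional space of constrained Cauchy data. Projecting this space away, they obtained a Hadamard state $\omega_{\rm mod}$ invariant under $O(4)$ \cite[Thms.~1.2, 1.3]{GW}. This raises two questions: which groups can replace $O(4)$, and for which groups is the result unique? We answer both, in all dimensions $n\geq4$ and for all integer spins $s\geq1$.

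\medskip

Let $M=dS^n$ and let $P$ be the operator of the massless field of spin $s$. It is the Maxwell operator if $s=1$, the linearized Einstein operator if $s=2$, and Fronsdal's operator \cite{Fr} if $s\geq3$. Let $K$ generate the gauge transformations, let $D=P+KK^\star$ be the gauge-fixed operator and $G$ its causal propagator; see Subsect.~\ref{ss:fronsdal}. The algebra of observables is $\CCR(\cV)$, where
\[
\cV=\frac{\Kerc K^\star}{\Ranc P}\simeq\frac{\cE}{\cF},\qquad
\cE=\Ker D\cap\Ker K^\star,\qquad \cF=K\Ker(K^\star K).
\]
The answers depend on whether one considers a state on $\CCR(\cV)$ or the gauge-fixed two-point functions which represent it.

\begin{definition}\label{def:pair}
A \emph{Hadamard pair} for $D$ is a pair of operators $\Lambda^\pm$ with distributional kernels such that
\[
\begin{array}{rl}
i)& D\Lambda^\pm=\Lambda^\pm D=0,\\[1mm]
ii)& \Lambda^+-\Lambda^--\ii G\ \hbox{ has a smooth kernel},\\[1mm]
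iii)& \WF(\Lambda^\pm)'\subset\cN^\pm\times\cN^\pm.
\end{array}
\]
By i), it defines forms $\lambda^\pm(Gu,Gv)=(u|\Lambda^\pm v)$ on $\Ker D$, or equivalently on Cauchy data. The pair is \emph{positive} if $\lambda^\pm\geq0$ on $\cE$, and \emph{strongly gauge invariant} if $\lambda^\pm=0$ on $\cE\times\cF$.
\end{definition}

The last two properties are those which the modification in \cite{GW} is designed to achieve. Condition ii) allows all smooth modifications of the Euclidean covariances. Our starting point is that on observables no symmetry is lost.

\begin{theorem}[cf.\ Subsects.~\ref{ss:state}, \ref{ss:eucl}]\label{thm:A}
There is a pure quasi-free Hadamard state $\omega_\dS$ on $\CCR(\cV)$ which is invariant under $O(1,n)$. If the Wick rotation of $D$ is invertible, which is always true for $s\leq2$, then $\omega_\dS$ is given by the unmodified Euclidean covariances. For $(n,s)=(4,2)$ one has $\omega_\dS=\omega_{\rm mod}$.
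\end{theorem}

The negative vectors found in \cite{GW} cause no contradiction, because they do not belong to $G\Kerc K^\star$; see Remark~\ref{rem:GW}. The main result is the following classification.

\begin{theorem}[cf.\ Sect.~\ref{sec:class}]\label{thm:B}
Let $n\geq4$, $s\geq1$, and let $\Gamma$ be any subgroup of $O(1,n)$. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is relatively compact;
\item $\CCR(\cV)$ has a $\Gamma$-invariant Hadamard state other than $\omega_\dS$;
\item $D$ has a $\Gamma$-invariant Hadamard pair which is positive;
\item $D$ has a $\Gamma$-invariant Hadamard pair which is strongly gauge invariant.
\end{enumerate}
If they hold, one pair satisfies both \emph{(3)} and \emph{(4)}, has $\Lambda^+-\Lambda^-=\ii G$, and represents $\omega_\dS$.
\end{theorem}

The states in (2) are not assumed to be quasi-free or pure. Thus invariance under a single boost, or a single translation of a flat slicing, already singles out $\omega_\dS$ among all Hadamard states. At the same time, no smooth correction which makes the gauge-fixed covariances positive can preserve that isometry. The group $O(4)$ in \cite{GW} is therefore optimal for such corrections, up to time reversal. Condition ii) cannot be dropped here, see Prop.~\ref{prop:sharp}. We do not classify the groups which become possible without it.

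The implications $(3)\Rightarrow(1)$ and $(4)\Rightarrow(1)$ come from a general result. Let $L$ be the Lichnerowicz operator on a bundle of symmetric tensors over $M$, and $\tilde L$ its analog on $\bS^n$.

\begin{theorem}[cf.\ Sect.~\ref{sec:rigid}]\label{thm:C}
Let $\mu_0\in\rr$ and let $\Gamma\subset O(1,n)$ be a subgroup which is not relatively compact. Then $L-\mu_0$ has a $\Gamma$-invariant Hadamard pair if and only if $\mu_0\notin\Sp\tilde L$. In that case the pair is unique and is the Euclidean one.
\end{theorem}

In particular the Faddeev--Popov operator $K^\star K$ never has such a pair.

\medskip

Let us compare with earlier work. For $s=2$, Theorem~\ref{thm:A} confirms conclusions reached by explicit computation in the physics literature. Higuchi \cite{Hi2} showed that the physical modes carry a unitary representation of the de Sitter group, Faizal and Higuchi \cite{FH} showed that the covariant and physical two-point functions are equivalent, and Morrison \cite{Mo} gave an invariant Hadamard two-point function in closed form for $n\geq4$, with a no-hair theorem for states in its Hilbert space. For the modes of higher spin see \cite{Hi1}.

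For scalar fields and the full group, Theorem~\ref{thm:C} goes back to Allen \cite{Al1}; see \cite{AF} for $O(4)$-invariant states. Kay and Wald \cite{KW} proved uniqueness theorems for quasi-free scalar states invariant under the flow of a bifurcate Killing horizon. Glavan and Prokopec \cite{GP} observed that the fully invariant photon propagator violates a subsidiary condition, which is the case $s=1$ of \eqref{eq:defect} below. To our knowledge Theorems~\ref{thm:B} and \ref{thm:C} are new, already for $(n,s)=(4,2)$, as is the construction of Hadamard states for $s\geq3$.

We take the Calder\'on projector method from \cite{GW} and the use of a mass regulator from \cite{FH,FH2}. Uniqueness of the state relies on the Howe--Moore theorem. That theorem is not available for gauge-fixed fields, whose charge is indefinite, and we replace it by a non-unitary variant of Mautner's contraction argument.

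\subsection{Plan of the paper}
Sect.~\ref{sec:eucl} constructs Euclidean covariances for every value of the mass. Sect.~\ref{sec:rigid} proves Theorem~\ref{thm:C}. Sect.~\ref{sec:gauge} treats massless gauge fields and proves Theorem~\ref{thm:A}. Sect.~\ref{sec:class} proves Theorem~\ref{thm:B}.

\subsection{Notation}
We write points of $M=\{x\in\rr^{1,n}:x\cdot x=1\}$ as $x=(\sinh t,\cosh t\,{\rm x})$, with ${\rm x}\in\Sigma=\bS^{n-1}$. The variable dual to $t$ is $\tau$, and $\cN^\pm$ is the set of null covectors with $\pm\tau>0$. Kernels and ranges refer to smooth complex sections, and the subscript ${\rm c}$ indicates compact supports. Forms are anti-linear in the first argument.

Isometries act on tensors by push-forward, composed with complex conjugation if they reverse the time orientation. An operator is \emph{invariant} if it commutes with this action. The identity component of $O(1,n)$ is $SO^\uparrow(1,n)$, and its Lie algebra $\fg$ acts by Lie derivatives. A \emph{type} is an irreducible representation of the subgroup $O(n)$ acting on ${\rm x}$.

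\section{Euclidean covariances}\label{sec:eucl}

\subsection{Symmetric tensors}
We view a symmetric $k$-tensor as a polynomial of degree $k$ in $\xi\in T_xM$ and use the fiber form $k!\,\bar u_{a_1\dots a_k}v^{a_1\dots a_k}$. Set
\[
d=\xi\cdot\nabla,\qquad\delta=-\nabla\cdot\p_\xi,\qquad\rg=\xi\cdot\xi,\qquad\tr=\p_\xi\cdot\p_\xi,
\]
so that $d^*=\delta$ and $\rg^*=\tr$. The Lichnerowicz operator $L=-\square+k(k+n-2)-\rg\tr$ is the Casimir operator of $\fg$ and commutes with these four operators. On $k$-tensors one has (see e.g.\ \cite{HW})
\begin{equation}\label{eq:alg}
\begin{gathered}
{}[\tr,d]=-2\delta,\qquad[\delta,\rg]=-2d,\qquad[\tr,\delta]=0,\qquad[\tr,\rg]=4k+2n,\\
\delta d-d\delta=L-2k(k+n-2)+2\rg\tr.
\end{gathered}
\end{equation}
The bundle of traceless symmetric $k$-tensors is denoted by $S^k_0$.

\subsubsection{Harmonic analysis on spheres}
For $m\geq3$ let $(l,k)$, $l\geq k\geq0$, be the representation of $O(m+1)$ whose Young diagram has rows $l,k$. We use two classical facts, see \cite{Pr,Hi1}.
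\begin{itemize}
\item[(S1)] The restriction of $(l,k)$ to $O(m)$ is the multiplicity free sum of the $(l',k')$ with $l\geq l'\geq k\geq k'$. For $m=3$ the terms with $k'\geq2$ are absent.
\item[(S2)] $L^2(\bS^m;S_0^j)$ is the multiplicity free sum of the $(l,k)$ with $l\geq j\geq k$. On $(l,k)$ the Lichnerowicz Laplacian equals $l(l+m-1)+k(k+m-3)$.
\end{itemize}

\subsection{The Cauchy problem}
In Sects.~\ref{sec:eucl} and \ref{sec:rigid}, $V$ is a finite direct sum of bundles $S_0^k$. Each summand carries a non-zero real multiple of the above form, and $(\cdot|\cdot)$ is the integrated form. The operators in this section preserve the summands, so in proofs we may take $V=S_0^k$ with its standard form.

Parallel transport along $\p_t$ identifies sections of $V$ with functions of $t$ with values in $C^\infty(\Sigma;V|_\Sigma)$. Note that
\begin{equation}\label{eq:restr}
S_0^k|_\Sigma\simeq\textstyle\bigoplus_{j\leq k}S_0^j(\Sigma).
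\end{equation}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the Riemannian $L^2$ product and norm on $\Sigma$. Then $(a|b)_\Sigma=\langle\kappa a,b\rangle$, where $\kappa$ multiplies a component with $j$ time indices by $(-1)^j$. In an orthonormal frame, spatial covariant derivatives are $\cosh^{-1}t\,\vec\nabla_i+\tanh t\,A_i$ with constant matrices $A_i$. Hence
\begin{equation}\label{eq:L}
L=\p_t^2+(n-1)\tanh t\,\p_t+\cosh^{-2}t\,\hat L+\cosh^{-1}t\,B_1(t)+B_0(t).
\end{equation}
Here $\hat L\geq0$ is the Casimir operator of $O(n)$, and $B_j(t)$ is an $O(n)$-invariant differential operator of order $j$ on $\Sigma$, polynomial in $\tanh t$ and $\cosh^{-1}t$.

On the finite dimensional space of sections over $\Sigma$ of a given type, $\hat L$ is a scalar $\nu^2$ and $\|B_1(t)\|\leq C\jn$, where $\jn=(1+\nu^2)^{1/2}$. There $(L-\mu)h=0$ is an ordinary differential equation, whose solutions are holomorphic in $|{\rm Im}\,t|<\pi/2$ and in $\mu$.

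Let $\varrho h=(h,\ii^{-1}\p_th)|_{t=0}$. Let $U_\mu$ solve the Cauchy problem for $L-\mu$ and let $G_\mu$ be the retarded minus the advanced inverse. Then $G_\mu$ maps test sections onto $\Ker(L-\mu)$, its kernel is $\Ranc(L-\mu)$ \cite{BGP}, and $\WF(G_\mu)'\subset\cN\times\cN$ for $\cN=\cN^+\cup\cN^-$. We identify solutions with their Cauchy data. The \emph{charge} $q(f,f')=(f_0|f_1')_\Sigma+(f_1|f_0')_\Sigma$ is non-degenerate, and for real $\mu$ Green's formula gives
\begin{equation}\label{eq:green}
q(G_\mu u,h)=\ii(u|h),\qquad h\in\Ker(L-\mu).
\end{equation}

\subsection{Calder\'on projectors}
The substitution $t=\ii\theta$ turns $M$ into $\bS^n$ minus its poles and $L$ into $\tilde L$, which is selfadjoint with discrete spectrum. Let $\Omega^\pm=\{\pm\theta>0\}$ be the two hemispheres, poles included, and let $\varrho^\pm w=(w,-\p_\theta w)|_{\theta=\pm0}$. For $\mu\notin\Sp\tilde L$ and $f$ of a given type set, as in \cite[Sect.~4]{GW},
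\[
Jf=f_1\otimes\delta_0(\theta)-f_0\otimes\delta_0'(\theta),\qquad w_\mu=(\tilde L-\mu)^{-1}Jf,\qquad c^\pm_\mu f=\pm\varrho^\pm w_\mu.
\]
The jump relations for \eqref{eq:L} give $c_\mu^++c_\mu^-=1$. The solution with data $c^\pm_\mu f$ continues smoothly to $\Omega^\pm$, and a solution which continues to both hemispheres vanishes. So $c_\mu^\pm$ are the complementary projections onto the solutions which are \emph{regular in} $\Omega^\pm$.

Define the conformal time by $\tan\eta=\sinh t$. This maps the strip $|{\rm Im}\,t|<\pi/2$ biholomorphically onto the strip $|{\rm Re}\,\eta|<\pi/2$ and preserves both axes.

\begin{lemma}\label{lem:bound}
For $f$ of a given type, $h=U_\mu c_\mu^\pm f$ satisfies
\[
\|h(\eta)\|+\|\p_\eta h(\eta)\|\leq C\jn^3\|f\|.
\]
The constant is independent of the type, and is uniform for $\mu$ in compact subsets of $\cc\setminus\Sp\tilde L$ and $\eta$ in compact subsets of $\{|{\rm Re}\,\eta|<\pi/2,\ \pm{\rm Im}\,\eta\geq0\}$.
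\end{lemma}

\begin{proof}
Since $J$ is bounded from $L^2(\Sigma)$ to $H^{-2}(\bS^n)$, we have $\|w_\mu\|_{L^2(\bS^n)}\leq C\|f\|$. On an interval $0<\pm\theta\leq\theta_0<\pi/2$, \eqref{eq:L} gives $\|\p_\theta^2w_\mu\|\leq C(\|\p_\theta w_\mu\|+\jn^2\|w_\mu\|)$. By interpolation the $H^2$ norm in $\theta$, hence the $C^1$ norm, is at most $C\jn^2\|f\|$. This proves the bound on the imaginary axis, with $\jn^2$ in place of $\jn^3$.

In the variable $\eta$ the equation reads $\p_\eta^2h+\nu^2h=b_1\p_\eta h+b_0h$, with $\|b_1\|\leq C$ and $\|b_0\|\leq C\jn$ locally uniformly. Along horizontal segments the energy $e=\|\p_\eta h\|^2+\jn^2\|h\|^2$ therefore satisfies $|e'|\leq Ce$. Gronwall's lemma completes the proof.
\end{proof}

It follows that $c^\pm_\mu$ extend continuously to all smooth data, and we can set
\[
\Lambda_\mu^\pm=\pm\ii\,U_\mu c_\mu^\pm\varrho G_\mu.
\]

\subsection{The finite part}
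Fix $\mu_0\in\rr$ and write $D=L-\mu_0$, $G=G_{\mu_0}$. Let $\cZ\subset\Ker D$ be the finite dimensional space of Wick rotations of elements of $\Ker(\tilde L-\mu_0)$. The resolvent of $\tilde L$ has simple poles, so the same holds for $c_\mu^\pm$ on each type. Lemma~\ref{lem:bound} on a small circle around $\mu_0$ then gives a Laurent expansion
\begin{equation}\label{eq:laurent}
\Lambda_\mu^\pm=(\mu_0-\mu)^{-1}\Pi+\Lambda^\pm_\eucl+O(\mu-\mu_0).
\end{equation}
If $\cZ=\{0\}$ then $\Lambda^\pm_\eucl=\Lambda^\pm_{\mu_0}$ are the usual \emph{Euclidean covariances}.

To compute $\Pi$ for $V=S^k_0$, choose an orthonormal basis $\tilde z_a$ of $\Ker(\tilde L-\mu_0)$ with parities $\epsilon_a=\pm1$ under the reflection in $\Sigma$. The data $(z_0,z_1)$ of $z_a$ satisfy $\kappa z_0=\epsilon_az_0$ and $\kappa z_1=-\epsilon_az_1$. The $L^2(\bS^n)$ pairing of $\tilde z_a$ with $Jf$ is thus $\langle z_0,f_1\rangle-\langle z_1,f_0\rangle=\epsilon_aq(z_a,f)$. Using \eqref{eq:green} we obtain
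\begin{equation}\label{eq:Pi}
\Pi u=\textstyle\sum_a\epsilon_a\,z_a\,(z_a|u).
\end{equation}
For general $V$ it follows that $\Pi$ has a smooth kernel and $\Ran\Pi=\cZ$.

\begin{proposition}\label{prop:eucl}
The operators $\Lambda_\eucl^\pm$ have the following properties.
\begin{enumerate}
\item They are Hermitian, $\Lambda^+_\eucl-\Lambda^-_\eucl=\ii G$, and $D\Lambda^\pm_\eucl=\Lambda^\pm_\eucl D=-\Pi$.
\item They are $O(1,n)$-invariant and are intertwined by $d$, $\delta$, $\rg$ and $\tr$.
\item $\WF(\Lambda^\pm_\eucl)'\subset\cN^\pm\times\cN^\pm$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\Lambda^+_\mu-\Lambda_\mu^-=\ii G_\mu$ and $D\Lambda_\mu^\pm=\Lambda_\mu^\pm D=(\mu-\mu_0)\Lambda_\mu^\pm$. Taking constant terms in \eqref{eq:laurent} gives the identities.

Let $\mu\notin\Sp\tilde L$ be real and $f^\pm\in\Ran c^\pm_\mu$. The reflection of $f^-$ is regular in $\Omega^+$ and has data $(\kappa f_0^-,-\kappa f_1^-)$. Green's formula on $\Omega^+$ then says that $q(f^-,f^+)=0$. Hence $(u|\Lambda_\mu^\pm v)=\pm q(G_\mu u,c^\pm_\mu G_\mu v)$ is Hermitian, and so are the Laurent coefficients.

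(2) Let $A$ be one of $d,\delta,\rg,\tr$, or an element of $\fg$. It commutes with $L$, hence with $G_\mu$, and it preserves finite sums of types. Its Wick rotation is a differential operator with smooth coefficients on $\bS^n$, so it preserves regularity in $\Omega^\pm$. Therefore $A$ intertwines $c_\mu^\pm$ and $\Lambda_\mu^\pm$. This gives invariance under $SO^\uparrow(1,n)$, and invariance under $O(n)$ is clear. For real $\mu$, the anti-linear time reversal commutes with $\ii G_\mu$. It also commutes with $c_\mu^\pm$, since it Wick rotates to complex conjugation on $\bS^n$.

(3) Let $F$ be holomorphic in the half-strip $\pm{\rm Im}\,\eta>0$ and continuous up to the real axis, with values in a Banach space, and let $\chi\in C_{\rm c}^\infty(]-\frac\pi2,\frac\pi2[)$. Stokes' formula, applied with an almost analytic extension of $\chi$, gives
\begin{equation}\label{eq:PW}
\|\widehat{\chi F}(\tau)\|\leq C_m\langle\tau\rangle^{-m}\sup\nolimits_Q\|F\|,\qquad\pm\tau\leq0,\quad m\in\mathbb N,
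\end{equation}
where the compact set $Q$ depends only on $\chi$.

Now $\Lambda^\pm_\eucl$ is the mean of $\Lambda^\pm_\mu$ over a small circle. By Lemma~\ref{lem:bound}, its kernel is such a function of the first time variable, with values locally in a Sobolev space of the other variables. By \eqref{eq:PW}, the first covector of any point of $\WF(\Lambda^\pm_\eucl)'$ has $\pm\tau\geq0$. It is null or zero because $D\Lambda^\pm_\eucl$ is smooth. By Hermiticity the same holds for the second covector. The wavefront sets of $\Lambda^+_\eucl$ and $\Lambda^-_\eucl$ are therefore disjoint, so both are contained in $\WF(G)$. This excludes zero covectors.
\end{proof}

\section{Rigidity of invariant two-point functions}\label{sec:rigid}
We keep the notation $D=L-\mu_0$.

\subsection{Growth of solutions}
\begin{lemma}\label{lem:growth}
There is $m_0$, depending only on $n$, $V$ and $\mu_0$, with the following property. Let $h$ be a smooth section with $D^2h=0$, and let $R$ be an operator with smooth kernel and $D^2R=RD^2=0$. Then $\gamma h$ and the kernel of $\gamma R\gamma^{-1}$ are $O(\|\gamma\|^{m_0})$ on compact sets, for $\gamma\in SO^\uparrow(1,n)$.
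\end{lemma}

\begin{proof}
On a given type let $e=\|\p_th\|^2+(1+\nu^2\cosh^{-2}t)\|h\|^2$. By \eqref{eq:L} we have $|\p_te|\leq Ce+\|Dh\|^2$, with $C$ independent of $t$ and of the type. We apply this first to $Dh$ and then to $h$, sum over types and use Sobolev embedding. This gives $|h(t,{\rm x})|\leq C_h\e^{C'|t|}$ with $C'$ independent of $h$. The same argument in both variables applies to the kernel of $R$.

For $x$ in a compact set we have $\cosh t(\gamma^{-1}x)=O(\|\gamma\|)$, and the differential of $\gamma$ at $\gamma^{-1}x$ is $O(\|\gamma\|^2)$ in our orthonormal frames. The lemma follows.
\end{proof}

\subsection{Smooth invariant kernels}
\begin{proposition}\label{prop:rigid}
Let $R$ have a smooth kernel and satisfy $D^2R=RD^2=0$. If $R$ is invariant under a subgroup $\Gamma\subset O(1,n)$ which is not relatively compact, then $\Ran R\subset\cZ$.
\end{proposition}

\begin{proof}
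Let $H\in\fg$ generate the boosts in the $(x^0,x^1)$-plane. Write $\fg=\fn_-\oplus\fg_0\oplus\fn_+$ for the eigenspaces of ${\rm ad}\,H$ with eigenvalues $-1,0,1$.

\emph{Step 1: contraction.} The group $\Gamma\cap SO^\uparrow(1,n)$ has finite index in $\Gamma$, so it is unbounded. By the Cartan decomposition it contains elements $\gamma_j=\alpha_j\e^{r_jH}\beta_j$ with $\alpha_j,\beta_j\in SO(n)$ and $r_j\to+\infty$. After passing to a subsequence and conjugating $\Gamma$ and $R$ by a rotation, we may assume $\alpha_j\to1$.

For $X\in\fn_+$ set $X_j=\Ad(\alpha_j)X$ and $Y_j=\Ad(\beta_j^{-1})X$. Then $\Ad(\gamma_j)Y_j=\e^{r_j}X_j$. Since $R$ commutes with $\gamma_j$,
\[
X_j^mR=\e^{-mr_j}\,\gamma_j\,(Y_j^mR)\,\gamma_j^{-1}.
\]
The operators $Y_j^mR$ stay bounded in a fixed finite dimensional space of operators to which Lemma~\ref{lem:growth} applies, and $\|\gamma_j\|=\e^{r_j}$. We fix $m>m_0$ and let $j\to\infty$ to get $X^mR=0$. Hence $\Ran R$ is contained in
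\[
\cS=\{h\in C^\infty(M;V):\ D^2h=0,\ \ X^mh=0\hbox{ for all }X\in\fn_+\}.
\]

\emph{Step 2: $\cS$ is finite dimensional.} The algebra $\fn_+$ annihilates one of the functions $x^0\pm x^1$. Off the zero set of this function, $M$ is the union of two flat charts with metric $-dT^2+\e^{2T}dy^2$, on which $\fn_+$ acts by translations of $y\in\rr^{n-1}$. In each chart the components of $h\in\cS$ are polynomials in $y$ of degree less than $m$. The equation $D^2h=0$ becomes a finite linear system for their coefficients, of the form $\p_T^4+{}$lower order terms. The union of the two charts is dense, so $\dim\cS<\infty$.

\emph{Step 3: $\cS$ generates a finite dimensional $\fg$-module.} The space $\cS$ is invariant under $\fg_0\oplus\fn_+$, since this algebra normalizes $\fn_+$. By the Poincar\'e--Birkhoff--Witt theorem, the module it generates is $E=\sum_{j\geq0}\fn_-^j\cS$. Each $\fn_-^j\cS$ is a finite dimensional $H$-invariant space of solutions of $D^2h=0$. The eigenvalues of $H$ on it lie in $\Sp(H|_\cS)-j$.

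If $Hh=\zeta h$ for a non-zero solution $h$, then $\e^{rH}h=\e^{r\zeta}h$ for all real $r$. Lemma~\ref{lem:growth} then gives $|{\rm Re}\,\zeta|\leq m_0$. Thus $\fn_-^j\cS=\{0\}$ for large $j$, and $\dim E<\infty$.

\emph{Step 4: $E\subset\cZ$.} Being finite dimensional, $E$ is invariant under $SO^\uparrow(1,n)$, and this representation extends holomorphically to $SO(n+1,\cc)$. Fix $x_0\in\Sigma$. The formula $h(\gamma x_0)=\gamma\cdot\big((\gamma^{-1}h)(x_0)\big)$ extends each $h\in E$ to a holomorphic tensor on the complex quadric $SO(n+1,\cc)/SO(n,\cc)$. Its restriction $\tilde h$ to $\bS^n$ satisfies $(\tilde L-\mu_0)^2\tilde h=0$. By selfadjointness $(\tilde L-\mu_0)\tilde h=0$, that is, $h\in\cZ$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
If $\mu_0\notin\Sp\tilde L$, then $\Lambda^\pm_\eucl$ is an invariant Hadamard pair by Prop.~\ref{prop:eucl}.

Conversely, let $\Lambda^\pm$ be a $\Gamma$-invariant Hadamard pair and set $R^\pm=\Lambda^\pm-\Lambda^\pm_\eucl$. The difference $R^+-R^-$ is smooth and the wavefront sets of $R^+$ and $R^-$ are disjoint, so both kernels are smooth. Moreover $DR^\pm=R^\pm D=\Pi$, hence $D^2R^\pm=R^\pm D^2=0$. Prop.~\ref{prop:rigid} gives $\Ran R^\pm\subset\cZ$, so that $\Pi=DR^\pm=0$. Therefore $\cZ=\{0\}$, which means $\mu_0\notin\Sp\tilde L$, and $R^\pm=0$. \qed

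\section{Massless gauge fields}\label{sec:gauge}

\subsection{The gauge theory}\label{ss:fronsdal}
Let $V$ be the bundle of symmetric $s$-tensors with $\tr^2h=0$, and let $W=S_0^{s-1}$. Then $V=S_0^s\oplus\rg S_0^{s-2}$, the second summand being absent if $s=1$. We compose the form on $V$ with $I=1-\frac14\rg\tr$ and still denote it by $(\cdot|\cdot)$. On the two summands $I$ equals $1$ and $3-s-\frac n2\neq0$, so Sect.~\ref{sec:eucl} applies. On both $V$ and $W$ we take
\[
\mu_0=2(s-1)(s+n-3),\qquad D=L-\mu_0.
\]
By \eqref{eq:alg}, the operator $K=d$ maps sections of $W$ to sections of $V$, its adjoint is $K^\star=\delta+\frac12d\tr$, and $K^\star K=D$. We set
\[
P=D-KK^\star,\qquad\hbox{so that}\quad P^\star=P,\quad PK=0.
\]
For $s=2$, $P$ is twice the linearization of ${\rm Ric}-(n-1)\rg$. If in addition $n=4$, the substitution $u=Ih$ gives the conventions of \cite{GW}.

We write $\cX_V,\cX_W$ for the spaces of smooth solutions of $Dh=0$, and $\cZ_V,\cZ_W$ for the corresponding spaces $\cZ$. Thus $\cE=\cX_V\cap\Ker K^\star$ and $\cF=K\cX_W\subset\cE$. By \eqref{eq:green},
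\begin{equation}\label{eq:adj}
q(h,Kw)=q(K^\star h,w),\qquad h\in\cX_V,\ w\in\cX_W.
\end{equation}

\subsubsection{States}
The $*$-algebra $\CCR(\cV)$ is generated by elements $\psi^*(u)$, linear in $u\in\cV$, and by their adjoints $\psi(u)$. The relations are $[\psi(u),\psi^*(v)]=(u|\ii Gv)$ and $[\psi(u),\psi(v)]=0$. The \emph{covariances} of a state $\omega$ are the forms $\omega(\psi(u)\psi^*(v))$ and $\omega(\psi^*(v)\psi(u))$. Any two non-negative forms with difference $(u|\ii Gv)$ are the covariances of a quasi-free state.

A state is \emph{Hadamard} if its covariances are given on $\Kerc K^\star$ by $(u|\Lambda^\pm v)$, for operators $\Lambda^\pm$ satisfying condition iii) of Def.~\ref{def:pair}. Conditions i) and ii) are not required of these operators.

\subsection{The phase space}
\begin{lemma}\label{lem:killing}
The space $\cK=\Ker K$ is contained in $\cZ_W$ and Wick rotates to the representation $(s-1,s-1)$ of $O(n+1)$. The space $\cF$ is closed in $C^\infty(M;V)$.
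\end{lemma}

\begin{proof}
On a space of constant curvature, every solution of $dw=0$ of rank $s-1$ is a sum of symmetric products of $s-1$ Killing $1$-forms \cite{Th}. So $\cK$ Wick rotates to $\bS^n$ and contains only representations $(l,k)$ with $l\leq s-1$. By (S2) we get $l=s-1$, and then $Dw=K^\star Kw=0$ forces $k=s-1$. Conversely, $(s-1,s-1)$ occurs in the sections of $W$ on $\bS^n$ but not in those of $V$, so $K$ annihilates it.

By $\mathfrak{sl}_2$ theory, $\xi\cdot\p_x$ is injective on polynomials of bidegree $(s,s-1)$ in $(x,\xi)$. Hence $\nabla^sw$ is a linear function of the $(s-1)$-jets of $w$ and of $Kw$. So along any curve the $(s-1)$-jet of $w$ solves a linear differential equation whose source is determined by $Kw$. Consequently, $w_j$ converges in $C^\infty$ as soon as $Kw_j$ converges and the jets of $w_j$ converge at one point $x_0$.

Now let $w_j\in\cX_W$ and $Kw_j\to h$. Subtracting elements of $\cK$, we may take the jets at $x_0$ in a fixed complement of the jets of $\cK$. They are then bounded, for otherwise a normalized subsequence would converge to an element of $\cK$ with a non-zero jet in this complement. So a subsequence converges, and $h\in\cF$.
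\end{proof}

We call the types $(l,s)$, $l\geq s$, \emph{physical}. Let $p_\ph$ be the projection onto these types and $\cX_\ph=p_\ph\cX_V$. By \eqref{eq:restr} and (S2), physical types do not occur in sections of $W$. In sections of $V$ they occur only in the purely spatial traceless component $S_0^s(\Sigma)$. In particular $K^\star p_\ph=0$ and $p_\ph K=0$.

Fix a smooth function $\chi(t)$ equal to $0$ for $t\leq-1$ and to $1$ for $t\geq1$, and set
\[
Th=D(\chi h)=[D,\chi]h,\qquad h\in\cX_\ph.
\]
Then $Th\in\Kerc K^\star$ and $GTh=h$.

\begin{proposition}\label{prop:phase}
We have $\cE=\cX_\ph\oplus\cF$, and $q=0$ on $\cE\times\cF$. The map $G$ induces an isomorphism of $\cV$ onto $\cE/\cF\simeq\cX_\ph$. Its inverse is induced by $T$.
\end{proposition}

\begin{proof}
We count multiplicities of a type $(l,k)$. Let $m_j$ be its multiplicity in $L^2(\Sigma;S_0^j)$, which is $1$ if $l\geq j\geq k$ and $0$ otherwise. By \eqref{eq:restr}, its multiplicities in $\cX_V$ and $\cX_W$ are
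\[
m_V=2\sum_{j\leq s}m_j+2\sum_{j\leq s-2}m_j,\qquad m_W=2\sum_{j\leq s-1}m_j.
\]
By Lemma~\ref{lem:killing} and (S1), its multiplicity $m_\cK$ in $\cK$ is $1$ if $l=s-1$ and $0$ otherwise.

The charge is non-degenerate on each isotypic component, so by \eqref{eq:adj} the maps $K$ and $K^\star$ have the same rank there. The multiplicity in $\cE$ minus the multiplicity in $\cF$ is therefore
\[
m_V-2(m_W-m_\cK)=2(m_s-m_{s-1}+m_\cK).
\]
This is $2$ if $k=s$ and $0$ otherwise. So $\cE$ and $\cF$ have the same non-physical isotypic components. Expansions in types converge in $C^\infty$ and $\cF$ is closed, hence $\cE=\cX_\ph\oplus\cF$. The vanishing of $q$ follows from \eqref{eq:adj}.

The remaining argument is standard \cite{HS}. We have $G\Kerc K^\star\subset\cE$ and $GP=-KGK^\star$, so the induced map is well defined. It is onto because $GT=1$. Suppose that $u\in\Kerc K^\star$ and $Gu=KGv$ for a test section $v$. Then $u-Kv=Dv'$ for a test section $v'$. Applying $K^\star$ gives $D(v+K^\star v')=0$. Hence $v=-K^\star v'$ and $u=Pv'$.
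\end{proof}

\subsection{The invariant state}\label{ss:state}
By (S1) and (S2), a section of $V$ on $\bS^n$ of physical type lies in the sum of the representations $(l,s)$, $l\geq s$, of $O(n+1)$. On this sum
\begin{equation}\label{eq:gap}
\tilde L-\mu_0\geq2s(s+n-2)-2(s-1)(s+n-3)>0.
\end{equation}
In particular no physical type occurs in $\cZ_V$. Let $p$ be the projection onto the finitely many types occurring in $\cZ_V\oplus\cZ_W$. On both bundles we define
\[
\Lambda^\pm_\fix=(1-p)\Lambda^\pm_\eucl\pm\tfrac\ii2\,pG.
\]

\begin{proposition}\label{prop:fix}
On $V$, the operators $\Lambda^\pm_\fix$ form a positive, strongly gauge invariant Hadamard pair with $\Lambda_\fix^+-\Lambda_\fix^-=\ii G$. This pair is invariant under $O(1)\times O(n)$.
\end{proposition}

\begin{proof}
We have $(1-p)\Pi=0$. The operators $pG$ and $p\Lambda^\pm_\eucl$ involve finitely many types, so their kernels are smooth. By Prop.~\ref{prop:eucl}, we therefore have an $O(1)\times O(n)$-invariant Hermitian Hadamard pair with the stated commutator, and $\Lambda_\fix^\pm K=K\Lambda_\fix^\pm$.

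Write $\Lambda^\pm_\fix=\pm\ii c^\pm G$, where $c^\pm$ acts on solutions. Then $\lambda_\fix^\pm(h,h')=\pm q(h,c^\pm h')$ and $c^\pm K=Kc^\pm$. Strong gauge invariance now follows from \eqref{eq:adj}.

It remains to prove positivity on $\cX_\ph$. On physical types the resolvent has no pole at $\mu_0$. So $c^\pm$ are there the $q$-orthogonal projections onto the spaces $\cX^\pm_\ph$ of solutions regular in $\Omega^\pm$, and Lemma~\ref{lem:bound} holds for them. Let $0\neq h\in\cX^\pm_\ph$ be of a given type, with data $(f_0,f_1)$. It is purely spatial and traceless, so $q(h,h)=2\,{\rm Re}\langle f_0,f_1\rangle$. Moreover the extension $\tilde h$ of $h|_{\Omega^\pm}$ to $\bS^n$ by reflection is continuous, hence in $H^1$. Green's formula on $\Omega^\pm$ gives
\[
\pm q(h,h)=\int_{\bS^n}\Big(|\nabla\tilde h|^2+\big(s(s+n-2)-\mu_0\big)|\tilde h|^2\Big).
\]
The right side is the quadratic form of $\tilde L-\mu_0$, evaluated on a section of physical type. It is strictly positive by \eqref{eq:gap}. Summing over types shows that $\pm q$ is positive definite on $\cX^\pm_\ph$.
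\end{proof}

\begin{definition}
$\omega_\dS$ is the quasi-free Hadamard state whose covariances are the forms induced by $\lambda^\pm_\fix$ on $\cE/\cF\simeq\cV$.
\end{definition}

\begin{lemma}\label{lem:fock}
The state $\omega_\dS$ is the only state whose second covariance vanishes on $T\cX^+_\ph$ and whose first covariance vanishes on $T\cX^-_\ph$. In particular it is pure.
\end{lemma}

\begin{proof}
Let $\omega$ be such a state. By the Cauchy--Schwarz inequality it vanishes on every product ending with $\psi(Th^+)$ or $\psi^*(Th^-)$, where $h^\pm\in\cX^\pm_\ph$. It also vanishes on the adjoints of such products. Since $\cV\simeq\cX_\ph^+\oplus\cX_\ph^-$, normal ordering determines $\omega$. Any state dominated by a multiple of $\omega_\dS$ satisfies the same hypothesis, which proves purity.
\end{proof}

\subsubsection{Invariance}
Under the identification $\cV\simeq\cX_\ph$, an element $\gamma\in SO^\uparrow(1,n)$ acts by $\pi(\gamma)=p_\ph\gamma$, and this action preserves $q$. We have $p_\ph\Lambda^\pm_\eucl=\pm\ii c^\pm p_\ph G$, and $\Lambda_\eucl^\pm$ commutes with $p_\ph$ and $\gamma$. Hence, for $h\in\cX_\ph$,
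\[
\pm\ii\,\pi(\gamma)c^\pm h=p_\ph\gamma\Lambda^\pm_\eucl Th=p_\ph\Lambda^\pm_\eucl\gamma Th=\pm\ii\,c^\pm\pi(\gamma)h.
\]
So $\omega_\dS$ is invariant under $SO^\uparrow(1,n)$. Together with Prop.~\ref{prop:fix} this gives invariance under $O(1,n)$.

\subsection{The unmodified covariances}\label{ss:eucl}
For $s=1$ we have $\mu_0=0$, which is not an eigenvalue on $1$-forms. For $s=2$ we have $\mu_0=2(n-1)$, while by (S2) the eigenvalues on $V$ are $0$, $n$, and numbers at least $2(n+1)$. So $\cZ_V=\{0\}$ if $s\leq2$. This can fail for higher spin: if $n=s=4$, the representation $(4,1)$ has eigenvalue $30=\mu_0$.

\begin{proposition}\label{prop:defect}
Assume $\cZ_V=\{0\}$. Then $\Lambda_\eucl^\pm$ vanish on $\Ranc K\times\Kerc K^\star$ and induce on $\cV$ the covariances of $\omega_\dS$. On $\cF$ one has
\begin{equation}\label{eq:defect}
\lambda^\pm_\eucl(KGv,KGv)=-\textstyle\sum_a\epsilon_a|(z_a|v)|^2,
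\end{equation}
where $(z_a)$ is a basis of $\cK$ as in \eqref{eq:Pi}. The Euclidean pair is neither positive nor strongly gauge invariant.
\end{proposition}

\begin{proof}
If $u\in\Kerc K^\star$, then $K^\star\Lambda^\pm_\eucl u=\Lambda^\pm_\eucl K^\star u=0$ by Prop.~\ref{prop:eucl}, and $D\Lambda^\pm_\eucl u=0$. Hence $P\Lambda^\pm_\eucl u=0$, and the Hermitian forms $(u|\Lambda^\pm_\eucl u')$ descend to $\cV$. They agree with those of $\Lambda^\pm_\fix$ on $T\cX_\ph$, which contains a representative of every class.

Since $K\cZ_W\subset\cZ_V=\{0\}$, we have $\cZ_W=\cK$. On $W$ we get $K^\star\Lambda^\pm_\eucl K=\Lambda^\pm_\eucl D=-\Pi$, which is \eqref{eq:defect}.

Some $\epsilon_a$ equals $+1$. Otherwise all hyperplane reflections, being conjugate, would act on $(s-1,s-1)$ by $-1$. Then $SO(n+1)$ would act trivially, so $s=1$; but in that case $\cK$ consists of the constants, which are even. The numbers $(z_a|v)$ can be prescribed arbitrarily, so \eqref{eq:defect} takes negative values.
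\end{proof}

For $(n,s)=(4,2)$, the covariances of $\omega_{\rm mod}$ are by construction the Euclidean ones on $T\cX_\ph$. So $\omega_{\rm mod}=\omega_\dS$ on $\CCR(\cV)$. This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}\label{rem:GW}
\upshape
If $KGv\in G\Kerc K^\star$, the proof of Prop.~\ref{prop:phase} shows that $v\in\Ranc K^\star$, so all $(z_a|v)$ vanish. The negative vectors therefore never arise from observables. Positivity on all of $\cE$ is sufficient to obtain a state but not necessary, and \cite[Thm.~1.2]{GW} should be read as a statement about Cauchy data.

For $s=2$, the form \eqref{eq:defect} has $n(n-1)/2$ negative directions, coming from rotations, and $n$ positive ones, coming from boosts. This remains true in the traceless gauge: replacing $v$ by $v-\mu_0^{-1}d\delta v$ makes $KGv$ traceless and leaves $(z_a|v)$ unchanged. For $n=4$ the six negative directions are those found in \cite{GW}. Strong gauge invariance requires removing the four positive ones as well, which the projection used there does not do. This has no effect on the state.
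\end{remark}

\section{Classification of the symmetry groups}\label{sec:class}

\subsection{Uniqueness of the state}
We use the Howe--Moore theorem \cite{HM} in the following form. If $\pi$ is a strongly continuous unitary representation of $SO^\uparrow(1,n)$ without non-zero fixed vectors, then $\pi(\gamma)\to0$ weakly as $\gamma\to\infty$.

\begin{proposition}\label{prop:unique}
Let $\omega$ be a Hadamard state whose covariances are invariant under a subgroup $\Gamma$ which is not relatively compact. Then $\omega=\omega_\dS$.
\end{proposition}

\begin{proof}
Let $\Lambda^\pm$ represent the covariances of $\omega$. By Lemma~\ref{lem:fock} it suffices to show that the non-negative form
\[
b(h,h')=(Th|\Lambda^-Th'),\qquad h,h'\in\cX^+_\ph,
\]
vanishes, together with its analog for $\Lambda^+$ on $\cX^-_\ph$. The two cases differ only by signs, so we treat $b$.

Let $\mathcal H$ be the completion of $\cX_\ph^+$ for $q$. The action $\pi$ extends to a strongly continuous unitary representation on $\mathcal H$. It has no non-zero fixed vector, since physical types contain no vector fixed by $SO(n)$. Choose an orthonormal basis $(e_j)$ of $\mathcal H$ such that each $e_j$ is of a given type, with $\hat Le_j=\nu_j^2e_j$. The number of $j$ with $\nu_j\leq\nu$ grows polynomially in $\nu$.

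\emph{Step 1: bounds on the modes.} For data $f$ of the same type as $e_j$ we have
\[
|q(f,e_j)|=|q(c^+f,e_j)|\leq q(c^+f,c^+f)^{1/2}\leq C\langle\nu_j\rangle^3\|f\|,
\]
so $\|\varrho e_j\|\leq C\langle\nu_j\rangle^3$. By Lemma~\ref{lem:bound}, $e_j$ and $\p_\eta e_j$ are $O(\langle\nu_j\rangle^6)$ on compact subsets of the half-strip ${\rm Im}\,\eta\geq0$.

Set $u_j=\langle\nu_j\rangle^{-6}Te_j$. We have $Te_j=\chi_0e_j+\chi_1\p_\eta e_j$ for fixed compactly supported functions $\chi_0(\eta),\chi_1(\eta)$. So the $u_j$ are bounded in $L^2$ and supported in a fixed compact set. By \eqref{eq:PW}, their Fourier transforms in $\eta$ are $O(\langle\tau\rangle^{-\infty})$ in $L^2(\Sigma)$ for $\tau\leq0$, uniformly in $j$.

\emph{Step 2: $b$ is compact.} Choose a properly supported pseudodifferential operator $A$ of order $0$, microsupported in $\{\tau<0\}$ and microlocally equal to $1$ near $\cN^-$. By the Hadamard condition and \cite[Sect.~8.2]{Ho}, $\Lambda^-$ is continuous from $C_{\rm c}^\infty$ to $C^\infty$ and $\Lambda^-(1-A)$ has a smooth kernel.

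For each $m$, Step 1 shows that $A\hat L^mu_j$ is bounded in $C_{\rm c}^\infty$, while $\hat L^mu_j$ is bounded in $H^{-2m}$. Hence $\nu_j^{2m}\Lambda^-u_j=\Lambda^-\hat L^mu_j$ is bounded in $C^\infty$. Pairing with $u_j$ gives $b(e_j,e_j)=O(\nu_j^{-\infty})$.

Since $|b(e_i,e_j)|^2\leq b(e_i,e_i)b(e_j,e_j)$, the matrix of $b$ defines a Hilbert--Schmidt operator $\rho$ on $\mathcal H$. The form $b$ is continuous for the $C^\infty$ topology, so $b(h,h')=q(h,\rho h')$ on all of $\cX_\ph^+$.

\emph{Step 3.} Take $\gamma_j\to\infty$ in $\Gamma\cap SO^\uparrow(1,n)$ and $h\in\cX^+_\ph$. Then $\pi(\gamma_j)h\to0$ weakly, so $\rho\pi(\gamma_j)h\to0$ in norm. By invariance,
\[
b(h,h)=q\big(\pi(\gamma_j)h,\rho\pi(\gamma_j)h\big)\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Suppose that $\Gamma$ is relatively compact. It is then conjugate to a subgroup of $O(1)\times O(n)$. All the properties involved are preserved by conjugation, and $\omega_\dS$ is invariant, so we may assume $\Gamma\subset O(1)\times O(n)$. Prop.~\ref{prop:fix} gives (3), (4) and the last assertion.

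To get (2), let $p_\sigma$ be the projection onto one physical type and let $r>0$. The operator $rp_\sigma(\Lambda_\fix^++\Lambda^-_\fix)$ has a smooth kernel and is invariant under $O(1)\times O(n)$. It induces a non-zero, non-negative form on $\cV$. Adding this form to both covariances of $\omega_\dS$ yields another $\Gamma$-invariant quasi-free Hadamard state.

Suppose now that $\Gamma$ is not relatively compact. Then (2) fails by Prop.~\ref{prop:unique}. If $\cZ_V\neq\{0\}$, Theorem~\ref{thm:C} shows that $D$ has no $\Gamma$-invariant Hadamard pair at all. If $\cZ_V=\{0\}$, the only such pair is $\Lambda^\pm_\eucl$, and by Prop.~\ref{prop:defect} it is neither positive nor strongly gauge invariant. In both cases (3) and (4) fail. \qed

\subsection{The commutator condition}
We conclude by showing that condition ii) of Def.~\ref{def:pair} cannot be replaced in Theorem~\ref{thm:B} by the commutation relations on $\Kerc K^\star$ alone. Let $O(n-1)$ act on $(x^2,\dots,x^n)$, and let $p'$ be the projection onto those of its irreducible representations which occur in $\cK$.

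\begin{proposition}\label{prop:sharp}
Assume $\cZ_V=\{0\}$. The operators $(1-p')\Lambda^\pm_\eucl$ satisfy conditions i) and iii) of Def.~\ref{def:pair}, are positive and strongly gauge invariant, and represent $\omega_\dS$. They are invariant under the boosts in the $(x^0,x^1)$-plane.
\end{proposition}

\begin{proof}
The projection $p'$ is a weighted average of elements of the compact group $O(n-1)$. These elements commute with $D$ and with the boosts, and they preserve $\cN^\pm$. This gives i), iii) and the invariance.

By (S1), the representations of $O(n-1)$ in $\cK$ have first row at most $s-1$, whereas those in physical types have first row at least $s$. So $p'$ vanishes on $\cX_\ph$, where the new forms agree with $\lambda^\pm_\fix$. They vanish on $\cX_\ph\times\cF$ because these two spaces have no type in common. They vanish on $\cF\times\cF$ by \eqref{eq:defect}, since $(z_a|(1-p')v)=0$. By Prop.~\ref{prop:phase} they agree with $\lambda_\fix^\pm$ on all of $\cE$.
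\end{proof}

\end{document}
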